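\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}\def\fc{{\mathfrak c}}\def\fh{{\mathfrak h}}
\def\ft{{\mathfrak t}}\def\fe{{\mathfrak e}}
\def\fso{\mathfrak{so}}\def\fsl{\mathfrak{sl}}
\def\ii{{\mathbf i}}\def\lra{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}

\title{G\"opel varieties from the roots of $E_8$}
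\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti, Bolognesi, Faenzi and Manivel proved that the two G\"opel varieties of the half-spin representation of $\Spin_{16}$ are birational images of $\PP^7$, spanning Macdonald representations of $W(E_8)$ of dimensions $84$ and $50$. We give a short proof that needs neither spinor coordinates nor a computer. It starts from an expression of the Coble quadric in terms of fourth powers of roots, which also leads to their theorem on trivectors in dimension nine.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kummer threefold of a smooth plane quartic is the singular locus of exactly one quartic in $\PP^7$, named after Coble \cite{beauville}. As the curve moves, the coefficients of this quartic sweep out the classical G\"opel variety. They can be written as polynomials on a Cartan subalgebra of $\fe_7$, spanning the same space as the products of seven orthogonal roots \cite{rsss}.

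\smallskip
Benedetti, Bolognesi, Faenzi and Manivel \cite{gopel} extended this picture to a series of cyclically graded Lie algebras $\fg$. A vector in $\fg_1$ defines a hypersurface of degree $\delta$ in a homogeneous space $Z$, with coefficients of degree $d$ in the vector. Restricted to a Cartan subspace $\fc$, these coefficients span a representation $\Theta$ of the little Weyl group $W$. The image of the rational map $\gamma$ that they define on $\PP(\fc)$ is again called a G\"opel variety.

\smallskip
The central and hardest case of \cite{gopel} is the half-spin representation $\Delta$ of $\Spin_{16}$, related to curves of genus four. It carries two hypersurfaces, a quadric and a quartic. For both, $\Theta$ is an irreducible Macdonald representation and $\gamma$ is birational onto its image, as recorded in the first two rows of the table below \cite[Proposition 9.16, Theorems 9.18, 9.22, 9.23]{gopel}. Our purpose is to give a simple proof of this result (Theorem \ref{main}).

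$$\begin{array}{c|c|c|c|c|c|l|l}
\fg_0,\ \fg_1 & Z & \delta & d & W & \dim\Theta & \text{generator of }\Theta & \gamma\\
\hline\hline
\fso_{16},\ \Delta & OG(2,16) & 2 & 4 & W(E_8) & 84 & \text{four orthogonal roots of a }D_4 & \text{birational morphism}\\
 & \QQ^{14} & 4 & 8 & W(E_8) & 50 & \text{eight orthogonal roots} & \text{birational}\\
\hline
\fsl_9,\ \wedge^3\CC^9 & G(3,9) & 2 & 4 & G_{32} & 30 & \text{fourth power of a root} & \text{embedding}
\end{array}$$

\medskip
The proof has three steps.
\begin{itemize}
\item The Coble quadric is a combination $\sum p_\alpha\alpha^4$ of fourth powers of roots, with $\sum p_\alpha\alpha^2=0$. The relations between the $120$ squares of roots form an irreducible module of dimension $120-36=84$.
\item The Coble quartic belongs to an irreducible module of Heisenberg invariants, of dimension $50$. Its value at a suitable point changes sign under eight commuting reflections, so this value is a product of eight roots. No equation of the quartic is needed.
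\item Both maps $\gamma$ determine a configuration of nine points on a cuspidal cubic. In general no other cuspidal cubic passes through these points, and birationality follows.
\end{itemize}

The proof is complete at the end of Section \ref{sec_four}. The introduction of \cite{gopel} singles out one more theorem, summarized in the last row of the table, where the G\"opel variety is cut out by $300$ quadrics \cite[Theorem 7.1]{gopel}. We prove it as well, in Section \ref{sec_two} and the Appendix (Theorem \ref{trivectors}). We do not discuss the other gradings of \cite{gopel}, nor its conjectures on moduli of vector bundles.

\medskip\noindent
{\it Relation to previous work}. The statements are those of \cite{gopel}, and the quartic section of $\QQ^{14}$ already appears in \cite[\S 8]{gsw}. In \cite{gopel} the $84$ terms of the quadric are computed in spinor coordinates, and a coefficient of the quartic is deduced from them through a factorization checked with LiE. The dimensions of the Macdonald representations, the degrees of the maps, the absence of base points and the $300$ quadrics come from Macaulay2. None of these computations is used here.

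Two ideas are taken from \cite{gopel}. One is to compare the span of the quartics with the Heisenberg invariants, for which that paper relies on \cite{dpvg}. The other is that cuspidal cubics should explain birationality, as suggested without proof in \cite[Remark 9.24]{gopel}, by analogy with lower rank \cite{cgl,rsss}.

Several other ingredients are known. The expression $\kappa((\ad v)^4X,X)$ is the usual Lie theoretic form of Freudenthal's quartic, see \cite{helenius}. The module of relations between squares of roots, and the cross-ratios attached to subsystems of type $D_4$, are studied in \cite{hkt}. The link between Heisenberg groups and root lattices modulo two can be found in \cite{thorne,kulkarni}, and the description of invariant quartics by squares of quadrics in \cite{vg}. We reprove what we need from these works. Bases of the $50$-dimensional Macdonald representation are constructed in \cite{gx}, independently of Coble hypersurfaces.

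\section{Preliminaries}

We work over $\CC$. Let $\fg=\fe_8$, with Killing form $\kappa$, and consider one of the two gradings
$$\fg=\fso_{16}\oplus\Delta,\qquad \fg=\fsl_9\oplus\wedge^3\CC^9\oplus\wedge^6\CC^9,$$
defined by an automorphism $\theta$ of order $m=2$ or $m=3$. Let $G_0$ be $\Spin_{16}$ or $\SL_9$. Let $\fc\subset\fg_1$ be a Cartan subspace, $N$ its normalizer in $G_0$, and $W$ the image of $N$ in $\GL(\fc)$. We use the following standard facts \cite{vinberg,ve}.
\begin{itemize}
\item The centralizer of $\fc$ is a Cartan subalgebra $\fh$ of $\fg$, on which $\theta$ fixes no nonzero vector, and $\fc=\fh\cap\fg_1$.
\item $W$ is the centralizer of $\theta|_\fh$ in the Weyl group of $\fh$. In particular, for $m=2$ we have $\fc=\fh$ and $W=W(E_8)$.
\end{itemize}
We denote by $\Phi$ the set of roots of $\fh$ and by $\fg^\alpha$ the root spaces. For general $h\in\fc$ we have $\fg=\fh\oplus[\fg,h]$, hence $\fg_1=\fc\oplus[\fg_0,h]$. So $G_0\cdot\fc$ is dense in $\fg_1$.

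\smallskip
Let $Z$ be a projective $G_0$-homogeneous variety. A \emph{covariant} of degree $d$ is an equivariant homogeneous polynomial map $\Gamma:\fg_1\to H^0(Z,\cO(\delta))$ of degree $d$. We regard sections as functions on the affine cone over $Z$. The \emph{linear system} of $\Gamma$ is the $W$-module $\Theta\subset S^d\fc^\vee$ spanned by the polynomials $h\mapsto\Gamma(h)(X)$, for $X$ in this cone. It is dual to the linear span of $\Gamma(\fc)$, and by density it is nonzero if $\Gamma$ is. The \emph{G\"opel variety} is the closure of the image of $\gamma:\PP(\fc)\dashrightarrow\PP(\Theta^\vee)$. A \emph{Macdonald representation} is an irreducible $W$-module generated by a product of equations of reflection hyperplanes \cite{macdonald}.

\smallskip
A transitive action of a finite group has \emph{rank three} if there are three orbits on ordered pairs. The permutation module then has a three-dimensional endomorphism algebra. So it is the sum of three irreducible modules, one of which is trivial.

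\smallskip
The Coble quadrics of both gradings are given by the same formula. Let $Z\subset\PP(\fg_{m-2})$ be the closed orbit, that is, $OG(2,16)$ or $G(3,9)$.

\begin{prop}\label{formula}
There is no nonzero covariant $\fg_1\to H^0(Z,\cO(2))$ of degree less than four. Up to scalar there is exactly one of degree four, namely $\Gamma(v)(X)=\kappa((\ad v)^4X,X)$.

Consequently, let $X$ be in the cone over $Z$, with components $X_\alpha\in\fg^\alpha$, and let $p_\alpha(X)=\kappa(X_\alpha,X_{-\alpha})$. Then for $h\in\fc$,
\begin{equation}\label{powers}
\Gamma(h)(X)=\sum_{\alpha\in\Phi}p_\alpha(X)\,\alpha(h)^4,\qquad \sum_{\alpha\in\Phi}p_\alpha(X)\,\alpha(h)^2=0.
\end{equation}
\end{prop}

\begin{proof}
A Cartan subalgebra $\ft$ of $\fg_0$ is also one of $\fg$. A highest weight vector $X\in\fg_{m-2}$ is therefore a root vector, for some root $\mu$ of $\ft$. The eigenvalues of the coroot $\mu^\vee$ on $\fg$ are integers between $-2$ and $2$. The eigenvalue $-2$ occurs only on the root space of $-\mu$, which is not in $\fg_1$. The $(-1)$-eigenspace $F\subset\fg_1$ is a half-spin representation of $\Spin_{12}$, respectively the representation $\wedge^3\CC^6$ of $\SL_6$. These subgroups of $G_0$ fix $X$, and their invariants on $F$ are generated by one quartic \cite{sk}.

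Since $Z$ is homogeneous, a covariant $\Gamma$ of degree $d$ is determined by $f(v)=\Gamma(v)(X)$. Equivariance gives $f(\mu^\vee(t)v)=t^{-4}f(v)$, while all weights of $\mu^\vee$ on $\fg_1$ are at least $-1$. So $f=0$ if $d<4$. If $d=4$, then $f$ depends only on the component of $v$ in $F$, and is a multiple of the invariant quartic.

Let us check that $\kappa((\ad v)^4X,X)$ is not identically zero. If $\beta$ is a weight of $F$, then $-\mu-\beta$ is a root, whose root space lies in $\fg_{1-m}=\fg_1$. These two roots define a copy of $\fsl_3$ in which $X=E_{13}$, and in which $v=E_{21}+E_{32}$ belongs to $\fg_1$. Then $(\ad v)^4X=6E_{31}$ is not orthogonal to $X$.

Finally, $\kappa((\ad h)^dX,X)=\sum_\alpha p_\alpha(X)\alpha(h)^d$ for all $X\in\fg$ and $d>0$. The cases $d=4$ and $d=2$ give \eqref{powers}.
\end{proof}

\section{Genus four and half-spinors in dimension sixteen}\label{sec_four}

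Here $m=2$. Let $V$ be the natural representation of $\fso_{16}$, with scalar product $\langle\,,\rangle$ and quadric $\QQ^{14}\subset\PP(V)$. A vector of $\Delta$ defines sections of spinor bundles on $\QQ^{14}$ and $OG(2,16)$. Their fibers are half-spin representations of $\Spin_{14}$ and $\Spin_{12}$, which have invariants of degrees eight and four. Applying these invariants defines the Coble quartic and the Coble quadric,
$$\Gamma_1:\Delta\lra H^0(\QQ^{14},\cO(4)),\qquad \Gamma_2:\Delta\lra H^0(OG(2,16),\cO(2)).$$
All we shall use is that they are nonzero covariants, of degrees eight and four. We denote by $\Theta_1,\Theta_2$ their linear systems and by $\gamma_1,\gamma_2$ the associated rational maps.

Let $\Lambda\subset\fc^\vee$ be the root lattice, with $(\alpha,\alpha)=2$ for $\alpha\in\Phi$. By a \emph{frame} we mean an orthonormal basis $x_1,\dots,x_8$ of $\fc^\vee$ such that the $\pm x_i\pm x_j$, for $i\ne j$, are roots.

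\subsection{The Coble quadric}

\begin{prop}\label{quadric}
The module $\Theta_2$ is irreducible of dimension $84$. For every frame, it contains the product of four orthogonal roots $(x_1^2-x_2^2)(x_3^2-x_4^2)$.
\end{prop}

\begin{proof}
Let $M$ be the permutation module with basis the $120$ pairs $[\alpha]=\{\pm\alpha\}$. The action has rank three, since the stabilizer $W(E_7)$ of $\alpha$ is transitive on the $126$ roots orthogonal to $\alpha$ and on the $56$ roots $\beta$ with $(\alpha,\beta)=1$. Define $\pi_d:M\to S^d\fc^\vee$ by $[\alpha]\mapsto\alpha^d$, for $d=2,4$.

The squares $(x_i\pm x_j)^2$ span $S^2\fc^\vee$, so $\pi_2$ is onto. Its target is reducible, as it contains the Killing form. Since $M$ has only three irreducible summands, $K=\ker\pi_2$ is irreducible, of dimension $120-36=84$. By \eqref{powers} we have $0\ne\Theta_2\subset\pi_4(K)$. Hence $\Theta_2=\pi_4(K)\simeq K$.

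The element $f_{ij}=[x_i+x_j]+[x_i-x_j]$ has images $2x_i^2+2x_j^2$ and $2x_i^4+2x_j^4+12x_i^2x_j^2$. So $f_{13}-f_{14}-f_{23}+f_{24}$ belongs to $K$, and $\pi_4$ sends it to $12(x_1^2-x_2^2)(x_3^2-x_4^2)$.
\end{proof}

\subsection{The Heisenberg group}

Since $\theta=-1$ on $\fc$, it exchanges $\fg^\alpha$ and $\fg^{-\alpha}$. Scale $e_\alpha\in\fg^\alpha$ so that $(e_\alpha,\alpha^\vee,\theta e_\alpha)$ is an $\fsl_2$-triple. With $\ii=\sqrt{-1}$, let
$$Y_\alpha=e_\alpha+\theta e_\alpha\in\fso(V),\qquad n_\alpha=\exp(\pi\ii Y_\alpha/2)\in G_0.$$
Up to sign, $Y_\alpha$ depends only on $[\alpha]$, and these $120$ elements form a basis of $\fg_0=\fso(V)$. In the copy of $\fsl_2$, the matrix of $Y_\alpha$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $Y_\alpha$ is conjugate to $\alpha^\vee$, and $n_\alpha$ acts on $\fc$ as the reflection $s_\alpha$. Moreover $n_\alpha^2$ acts on $\fg$ as $-1\in\SL_2$ does: trivially on $\fc$, and by $(-1)^{(\alpha,\beta)}$ on $\fg^\beta$.

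\begin{lemma}\label{half}
The action of $Y_\alpha$ on $V$ is diagonalizable, with eigenvalues $\pm\frac12$.
\end{lemma}

\begin{proof}
Being semisimple, $Y_\alpha$ lies in a Cartan subalgebra $\ft$ of $\fg_0$. Being conjugate to a coroot, it is the coroot of a root $\mu$ of $(\fg,\ft)$. The root space of $\mu$ is the $2$-eigenspace of $\ad Y_\alpha$. This line is contained in the span of $\alpha^\vee$ and $e_\alpha-\theta e_\alpha$, hence in $\Delta$. So $\mu=\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_8)$, where the $\varepsilon_j$ are orthonormal and the $\pm\varepsilon_j$ are the weights of $V$.
\end{proof}

It follows that $n_\alpha^2$ acts on $V$ as $J_\alpha=2\ii Y_\alpha$, and that $J_\alpha^2=-1$. Let $H\subset\SO(V)$ be the group generated by the $J_\alpha$. Conjugation by $J_{\alpha_1}\cdots J_{\alpha_r}$ multiplies $Y_\beta$ by $(-1)^{(\lambda,\beta)}$, where $\lambda=\sum\alpha_j$. Since $\Lambda$ is unimodular, and since only $\pm1\in\SO(V)$ act trivially on $\fso(V)$, we get $H/\{\pm1\}\simeq\Lambda/2\Lambda$. Choose a lift $J_\lambda\in H$ of each class $\lambda$, with $J_0=1$. Then
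$$J_\nu J_\lambda J_\nu^{-1}=(-1)^{(\lambda,\nu)}J_\lambda,\qquad J_\lambda^2=\pm1.$$

For $\lambda\ne0$, the operator $J_\lambda$ is conjugate to $-J_\lambda$, hence traceless. So the $256$ operators $J_\lambda$ form an orthogonal basis of $\End(V)$ for the trace form. Each of them is an isometry of square $\pm1$, hence is symmetric or skew-symmetric. The $120$ classes of roots already give a basis of the skew-symmetric operators. Let $\Sigma$ be the set of the $135$ other nonzero classes. Then the forms
$$q_\lambda(z)=\langle z,J_\lambda z\rangle,\qquad\lambda\in\Sigma\cup\{0\},$$
are a basis of $S^2V^\vee$, and $q_0$ is the equation of $\QQ^{14}$.

Recall that $\Sigma$ is the set of nonzero singular vectors of the quadratic form $\frac12(\lambda,\lambda)$ on $\Lambda/2\Lambda$, and that $W$ surjects onto the orthogonal group of this form \cite[Ch.~VI, \S4, Exercise 1]{bourbaki}. By Witt's theorem, the action of $W$ on $\Sigma$ has rank three.

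\begin{prop}\label{invariants}
The group $N$ acts on $U=H^0(\QQ^{14},\cO(4))^H$ through $W$. This $W$-module is irreducible of dimension $50$, and is spanned by the $q_\lambda^2$.
\end{prop}

\begin{proof}
The products $q_\lambda q_\nu$ span $S^4V^\vee$. They are eigenvectors of $H$, invariant exactly when $\lambda=\nu$. So the $q_\lambda^2$, for $\lambda\in\Sigma$, span $U$. An element of $N$ with image $w\in W$ sends $Y_\alpha$ to $\pm Y_{w\alpha}$, hence $J_\lambda$ to $\pm J_{w\lambda}$ and $q_\lambda^2$ to $q_{w\lambda}^2$. Thus $U$ is a quotient of the permutation module $\CC^\Sigma$.

The symmetric operator $\langle z,\cdot\rangle z$ expands in our orthogonal basis as $\frac1{16}\sum q_\lambda(z)J_\lambda$. Taking the trace of its square gives $\sum q_\lambda^2=16q_0^2$, which vanishes on $\QQ^{14}$. So $U$ is a quotient of the sum of the two nontrivial summands of $\CC^\Sigma$. This sum has dimension $134$, so irreducibility will follow from $\dim U=50$.

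For $\lambda\ne0$, the eigenvalues of $J_\lambda$ are $\pm1$ or $\pm\ii$, each with multiplicity eight. Its trace on $S^4V^\vee$ is the coefficient of $t^4$ in $(1\mp t^2)^{-8}$, which is $36$. Therefore
$$\dim(S^4V^\vee)^H=\frac{3876+255\cdot36}{256}=51.$$
The only invariant quartics divisible by $q_0$ are the multiples of $q_0^2$, so $\dim U=50$.
\end{proof}

\subsection{The Coble quartic}

\begin{prop}\label{quartic}
The module $\Theta_1$ is irreducible of dimension $50$. It contains every product of eight pairwise orthogonal roots.
\end{prop}

\begin{proof}
The $n_\alpha^2$ fix $\fc$ pointwise, so $\Gamma_1(\fc)\subset U$. The span of $\Gamma_1(\fc)$ is a nonzero submodule, hence equals $U$. This proves the first claim.

Let $\alpha_1,\dots,\alpha_8$ be pairwise orthogonal roots. The $J_{\alpha_j}$ commute, so the $Y_{\alpha_j}$ have a common eigenvector $z\in V$. It is isotropic, because $Y_{\alpha_1}$ is skew-symmetric and its eigenvalue is nonzero. Consider the element $f(h)=\Gamma_1(h)(z)$ of $\Theta_1$. It is nonzero, because $\Gamma_1(\fc)$ spans $U$ and some $q_\lambda$ does not vanish at $z$.

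By Lemma \ref{half} we have $n_{\alpha_j}z=e^{\pm\pi\ii/4}z$. Since $\Gamma_1(h)$ is a quartic,
$$f(s_{\alpha_j}h)=\Gamma_1(h)(n_{\alpha_j}^{-1}z)=-f(h).$$
So each $\alpha_j$ divides $f$. As $f$ has degree eight, it is a nonzero multiple of $\alpha_1\cdots\alpha_8$.
\end{proof}

\subsection{The G\"opel varieties}

\begin{lemma}\label{basepoints}
The linear system $\Theta_2$ has no base point.
\end{lemma}

\begin{proof}
Use a frame in which the remaining roots are the $\frac12\sum\pm x_i$ with an even number of minus signs. Let $h\in\fc$ be a common zero of $\Theta_2$. Then seven of the numbers $x_i(h)^2$ are equal. Otherwise, list them so that equal values are consecutive: the first would differ from the seventh and the second from the eighth, contradicting Proposition \ref{quadric}.

The set of common zeros is $W$-stable, so after permuting coordinates and changing signs we may assume that $h=(a,\dots,a,b)$. Let $\rho$ be one of the roots
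$$\tfrac12(-1,-1,1,1,1,1,1,1),\qquad\tfrac12(-1,-1,-1,-1,1,1,1,1).$$
Each of the numbers $a\pm\frac12\rho(h)$ occurs at least twice among the coordinates of the common zero $s_\rho h$. Their squares must agree, so $a\rho(h)=0$. This gives $a(3a+b)=a(b-a)=0$, whence $a=0$.

Thus every common zero has at most one nonzero coordinate. But seven coordinates of $s_\rho(0,\dots,0,b)$ are $\pm b/4$, so $b=0$.
\end{proof}

\begin{prop}\label{birational}
The maps $\gamma_1$ and $\gamma_2$ are birational onto their images.
\end{prop}

\begin{proof}
Call $h\in\fc$ regular if no root vanishes on it. For any frame, the cross-ratio
$$\frac{(x_1^2-x_2^2)(x_3^2-x_4^2)}{(x_1^2-x_3^2)(x_2^2-x_4^2)}$$
is a quotient of two elements of $\Theta_2$. Multiplying both by $(x_5^2-x_6^2)(x_7^2-x_8^2)$, we see that it is also a quotient of two elements of $\Theta_1$. So for $k=1,2$ and $h$ regular, $\gamma_k(h)$ is defined and determines all the cross-ratios of the $x_i(h)^2$, in every frame.

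Now use the model of $E_8$ in which $\fc^\vee$ is spanned by $d_1,\dots,d_9$, with $\sum d_i=0$ and $(d_i,d_j)=\delta_{ij}-\frac19$. The roots are the $d_i-d_j$ and the $\pm(d_i+d_j+d_l)$, with distinct indices. For each $j$, the eight forms $d_i+\frac12d_j$ with $i\ne j$ are orthonormal, and their sums and differences are roots. So they form a frame.

A regular $h$ defines nine distinct points $p_i(h)=(d_i(h),d_i(h)^3)$ on the cuspidal cubic $C\subset\PP^2$ parametrized by $(t,t^3)$. The line $p_jp_i$ has slope
$$d_i^2+d_id_j+d_j^2=(d_i+\tfrac12d_j)^2+\tfrac34d_j^2.$$
Hence no three of the points are collinear, and $\gamma_k(h)$ determines the cross-ratios of the eight lines joining any one of them to the others.

Suppose that $h,h'$ are regular and that $\gamma_k(h)=\gamma_k(h')$. Let $g\in\PGL_3$ send $p_i(h')$ to $p_i(h)$ for $i\le4$. Then the same holds for $i>4$, because the lines $p_1p_i$ and $p_2p_i$ are determined by $p_1,\dots,p_4$ and the cross-ratios. In particular $gC$ passes through the nine points $p_i(h)$.

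The orbit of $C$ under $\PGL_3$ has dimension at most seven, since the maps $t\mapsto at$ are induced by projectivities. Any other cubic in this orbit meets $C$ in a finite set, so it contains all the $p_i(h)$ for only finitely many $h$. Since $\dim\fc=8$, we conclude that $gC=C$ if $h$ is general. Then $g$ fixes the cusp $t=\infty$ and the only flex $t=0$, so it acts on $C$ by $t\mapsto at$, and $h=ah'$. Thus $\gamma_k$ is injective on a dense open subset of $\PP(\fc)$, hence birational onto its image.
\end{proof}

Propositions \ref{quadric}, \ref{quartic}, \ref{birational} and Lemma \ref{basepoints} together give the main result. Note that representations of $W(E_8)$ are self-dual, so that $\Theta_k$ is also isomorphic to the span of $\Gamma_k(\fc)$.

\begin{theorem}\label{main}
The two G\"opel varieties of $\Spin_{16}$ have dimension seven. More precisely:
\begin{enumerate}
\item $\Theta_2$ is the irreducible Macdonald representation of $W(E_8)$ generated by the product of four orthogonal roots in a subsystem of type $D_4$. It has dimension $84$, and $\gamma_2:\PP^7\to\PP^{83}$ is a morphism, birational onto its image.
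\item $\Theta_1$ is the irreducible Macdonald representation generated by the product of eight orthogonal roots. It has dimension $50$, and $\gamma_1:\PP^7\dashrightarrow\PP^{49}$ is birational onto its image.
\end{enumerate}
\end{theorem}

\section{Genus two and trivectors in dimension nine}\label{sec_two}

Now $m=3$. The Coble quadric in $G(3,9)$ is the unique covariant of degree four from Proposition \ref{formula}. Let $\Theta$ be its linear system and $\gamma$ the associated map.

\subsection{The reflection group}

The space $\fc$ has dimension four, and $W$ is the group $G_{32}$ of \cite{st}. Its reflections have order three, and it permutes its forty reflection hyperplanes transitively. Let
$$(a_{ij})=\begin{pmatrix}0&1&1&1\\1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix}.$$
In the usual unitary coordinates $c_1,\dots,c_4$, the equations of these hyperplanes are the $c_j$ and the $\sum_ja_{ij}\zeta_jc_j$, where $\zeta_j^3=1$; see \cite[\S3.1]{gs} and \cite[\S3]{rss}. The twelve equations that do not involve $c_1$ define a reflection subgroup fixing $c_1$. It acts on $c_2,c_3,c_4$ as $G_{25}$, whose basic invariants have degrees $6,9,12$ \cite{st}.

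The restriction to $\fc$ of any root $\alpha$ is proportional to one of the forty equations. Indeed $1+\theta+\theta^2=0$ on $\fh$, so $s_\alpha s_{\theta\alpha}$ is a rotation of the $\theta$-stable plane spanned by $\alpha$ and $\theta\alpha$. It commutes with $\theta$, and acts on $\fc$ as a reflection with hyperplane $\alpha=0$.

Let $b_i=\sum_ja_{ij}c_j^3$. The rows of $(a_{ij})$ are orthogonal, of square length $3$, so
\begin{equation}\label{cubes}
3c_j^3=\sum_{i\ne j}a_{ij}b_i.
\end{equation}

\subsection{The G\"opel variety}

\begin{theorem}\label{trivectors}
The module $\Theta$ is irreducible of dimension $30$, and is generated by $c_1^4$. The map $\gamma$ is the fourth Veronese embedding of $\PP^3$, followed by the projection from
$$\Theta_5=\langle c_1c_2c_3c_4,\ c_1b_1,\ c_2b_2,\ c_3b_3,\ c_4b_4\rangle,$$
where the coordinates are used to identify $\fc$ with its dual. It is a closed embedding, and the ideal of its image in $\PP^{29}$ is generated by $300$ quadrics.
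\end{theorem}

\begin{proof}
By \eqref{powers}, $\Theta$ is contained in the span $\Theta'$ of the fourth powers of the forty equations, which is the module generated by $c_1^4$. The projection of $c_1^4$ to each irreducible summand of $\Theta'$ is a nonzero $G_{25}$-invariant. But $c_1^4$ is the only $G_{25}$-invariant quartic, up to scalar. So $\Theta'$ is irreducible, and $\Theta=\Theta'$.

Let cube roots of unity act independently on the variables. The components of $(x+y+z)^4$ in the eigenspaces are, up to scalars and permutations of the variables,
$$4x(x^3+y^3+z^3)-3x^4,\qquad x^2y^2,\qquad x^2yz.$$
So $\Theta$ is spanned by the $c_j^4$ and by the thirty quartics
\begin{equation}\label{basis}
c_jb_i,\qquad c_i^2c_j^2,\qquad c_i^2c_jc_k\qquad(i,j,k\text{ distinct}).
\end{equation}
The $c_j^4$ are redundant by \eqref{cubes}. The quartics \eqref{basis} and the five generators of $\Theta_5$ form a basis of $S^4\fc^\vee$. Moreover $\Theta_5$ is the annihilator of $\Theta$, since distinct monomials are apolar, the rows of $(a_{ij})$ are orthogonal, and $a_{jj}=0$. This identifies $\gamma$.

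By Proposition \ref{equations} below, $S^2\Theta\to S^8\fc^\vee$ is onto. So $\gamma$ is a morphism whose composition with the second Veronese map is the eighth Veronese embedding, and $\gamma$ is a closed embedding. By the same proposition, the ideal of the image is generated by its quadrics. Their number is $\binom{31}2-\binom{11}3=300$.
\end{proof}

\section{Appendix: Equations of the genus two G\"opel variety}

Let $R=\CC[c_1,\dots,c_4]$ and $L=R_1$. Let $\Theta\subset R_4$ be the span of \eqref{basis}, and $T=R_4/\Theta$. The space $T$ has basis $c_1c_2c_3c_4,c_1b_1,\dots,c_4b_4$. By \eqref{cubes}, for $i\ne j$ the class of $c_i^3c_j$ is a nonzero multiple of that of $c_jb_j$.

\begin{lemma}\label{cubics}
Multiplication induces an isomorphism $R_3\simeq\Hom(L,T)$. For independent $\ell,\ell'\in L$, we have $\ell R_4\subset\ell\Theta+\ell'\Theta$. In particular $L\Theta=R_5$.
\end{lemma}

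\begin{proof}
The space $R_3$ is the direct sum of the four subspaces
$$P_i=\langle\, b_i,\ \ c_1c_2c_3c_4/c_i,\ \ c_i^2c_j\ (j\ne i)\,\rangle.$$
We have $c_kP_i\subset\Theta$ for $k\ne i$, while multiplication by $c_i$ maps $P_i$ isomorphically onto $T$. This proves the first claim. Given $g\in R_4$, we can therefore find a cubic $r$ with $\ell r\equiv0$ and $\ell'r\equiv g$ modulo $\Theta$. Then $\ell g=\ell(g-\ell'r)+\ell'(\ell r)$.
\end{proof}

For a pencil $\Pi\in G(2,L)$, let $P_\Pi=\{p\in R_3\mid\Pi p\subset\Theta\}\simeq\Hom(L/\Pi,T)$. These spaces form a vector bundle, so the set $\Omega$ of pencils such that $P_\Pi\Theta=R_7$ is open.

\begin{lemma}
The open set $\Omega$ is not empty.
\end{lemma}

\begin{proof}
Take $\Pi=\langle c_1,c_2\rangle$, so that $P_\Pi=P_3\oplus P_4$, and let $I=P_\Pi\Theta$. If two independent elements of $P_\Pi$ have a common quadratic factor, Lemma \ref{cubics} shows that $I$ contains all their multiples of degree seven. This applies to the $c_3^2c_j$ with $j\ne3$, to the $c_4^2c_j$ with $j\ne4$, and to $c_1c_2c_3$. Next, $P_\Pi$ contains
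$$b_3=c_1^3-c_2^3+c_4^3,\qquad b_4=c_1^3+c_2^3-c_3^3.$$
From $c_4^4b_3,c_3^4b_4\in I$ we get $c_4^7,c_3^7\in I$. So $I$ contains the part of degree seven of the ideal $J=(c_3^3,c_4^3,c_1c_2c_3)$.

Since $J_4$ surjects onto $T$, we have $R_4=\Theta+J_4$. Hence $I$ contains $b_3R_4+b_4R_4$, and therefore $c_1^3R_4+c_2^3R_4$. Finally, a monomial of degree seven that is not divisible by a cube is divisible by $c_1c_2c_3$.
\end{proof}

\begin{lemma}\label{syzygies}
The kernel of $R\otimes\Theta\to R$ is generated, as an $R$-module, by the elements $\ell\otimes\ell'p-\ell'\otimes\ell p$, where $\Pi=\langle\ell,\ell'\rangle\in\Omega$ and $p\in P_\Pi$.
\end{lemma}

\begin{proof}
Let $A=R/(\Theta)$. By Lemma \ref{cubics}, $A_3=L^\vee\otimes T$, $A_4=T$ and $A_5=0$. The minimal generators of degree $n$ of our kernel correspond to $\Tor_2^R(A,\CC)_n$, the middle homology of the Koszul complex
$$\wedge^3L\otimes A_{n-3}\lra\wedge^2L\otimes A_{n-2}\lra L\otimes A_{n-1}.$$
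This is zero for $n\ge7$. It is also zero for $n=6$, since the contraction $\wedge^3L\otimes L^\vee\to\wedge^2L$ is onto. So our kernel is generated by its intersection with $L\otimes\Theta$.

By exactness of the Koszul complex of $R$, an element of this intersection is the boundary of some $\tau\in\wedge^2L\otimes R_3=\wedge^2L\otimes L^\vee\otimes T$. That this boundary lies in $L\otimes\Theta$ means that $\tau\in D\otimes T$, where $D$ is the kernel of the contraction $\wedge^2L\otimes L^\vee\to L$. Now $D$ is an irreducible $\GL(L)$-module, so it is spanned by its subspaces $\wedge^2\Pi\otimes\Pi^\perp$. By density, the pencils $\Pi\in\Omega$ suffice. Since $\Pi^\perp\otimes T=P_\Pi$, the claim follows.
\end{proof}

\begin{prop}\label{equations}
The map $\Sym\Theta\to\bigoplus_kR_{4k}$ is onto in degrees $k\ge2$, and its kernel is generated by quadrics.
\end{prop}

\begin{proof}
If $\ell\in\Pi\in\Omega$, then $\Theta^2\supset\ell P_\Pi\Theta=\ell R_7$. Such forms $\ell$ span $L$, so $\Theta^2=R_8$. Using $L\Theta=R_5$, we deduce that $\Theta^k=R_{4k}$ for $k\ge2$, and that $P_\Pi\Theta^{k-2}=R_{4k-5}$ for $k\ge3$ and $\Pi\in\Omega$.

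Let $B$ be the quotient of $\Sym\Theta$ by the ideal generated by the quadrics in the kernel, so that $B_2\simeq R_8$. Let $k\ge3$ and assume that $B_{k-1}\simeq R_{4k-4}$. Multiplication gives surjections
$$R_{4k-4}\otimes\Theta\lra B_k\lra R_{4k}.$$
By Lemma \ref{syzygies}, the kernel of the composition is spanned by the elements $f\ell\otimes\ell'p-f\ell'\otimes\ell p$, with $f\in R_{4k-5}$. We may take $f=p'g$, where $p'\in P_\Pi$ and $g$ is a product of $k-2$ elements of $\Theta$. The image in $B_k$ is then a multiple of
$$(\ell p')\cdot(\ell'p)-(\ell'p')\cdot(\ell p)\in S^2\Theta,$$
which is zero in $B_2$. Hence $B_k\simeq R_{4k}$, and we conclude by induction.
\end{proof}

\end{document}
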